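# Minimal non-uniquely ergodic directions on translation surfaces of every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheung and Masur proved that every non-Veech translation surface of genus two has uncountably many minimal, non-uniquely ergodic directions. We obtain this conclusion in every genus, and in every arc of directions, for all surfaces outside an explicit arithmetic class. In $\mathcal H(2g-2)$ that class consists of countably many orbits. We also obtain it for every surface whose orbit closure has rank two. The main tool is a degeneration theorem for horocycle orbits that needs no genericity hypothesis.

## 1. Introduction

### Previous results

On a Veech surface every minimal direction is uniquely ergodic [V]. Cheung and Masur [CM] proved a converse in genus two: every other surface has uncountably many minimal, non-uniquely ergodic directions. The literal converse fails in genus five [SW2].

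Wei and Yang [WY] showed that these directions have Hausdorff dimension $1/2$ on every non-Veech genus two eigenform of nonsquare discriminant. In higher genus, the results known to me are of two kinds.

- For *almost every* surface, the dimension is positive by Masur–Smillie [MS]. It equals $1/2$ in the hyperelliptic components [AC, ChM] and in some further components of $\mathcal H(g-1,g-1)$ [We].
- Uncountability is known for *special families*, such as certain branched covers [CHM] and a genus three family containing the Arnoux–Yoccoz surface [N].

### New results

Call a translation surface **rich** if every open arc of directions contains a Cantor set of minimal, non-uniquely ergodic directions.

Let $X$ have genus $g$, and let $a_j,b_j$ be a symplectic basis of $H_1(X;\mathbb Z)$. The Sah–Arnoux–Fathi invariant of a direction $v$ is, up to normalization,
$$\mathrm{SAF}(v)=\sum_j (v\times \mathrm{hol}\,a_j)\wedge(v\times \mathrm{hol}\,b_j)\in\mathbb R\wedge_{\mathbb Q}\mathbb R .$$
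Call $X$ **exceptional** if, after applying an element of $GL_2^+(\mathbb R)$, there is a number field $K\subset\mathbb R$ of degree at most $g$ such that

- all absolute periods of $X$ lie in $K^2$, and
- SAF vanishes in every direction with slope in $K\cup\{\infty\}$.

**Theorem A.** *A translation surface $X$ of any genus is rich in each of the following cases.*

1. *$X$ is not exceptional.*
2. *The $GL_2^+(\mathbb R)$-orbit closure of $X$ has rank two.*

**Corollary B.**

1. *$X$ is rich if it has one cylinder whose direction has nonzero SAF invariant, or if no linear change of coordinates makes its absolute periods algebraic.*
2. *For every $g\ge2$, all surfaces in $\mathcal H(2g-2)$ outside countably many $GL_2^+(\mathbb R)$-orbits are rich.*
3. *In an orbit closure of rank two and dimension four, every non-Veech surface is rich. This covers $\mathcal H(2)$, the Prym loci in $\mathcal H(4)$ and $\mathcal H(6)$, and the gothic and other rank two loci of [EMMW].*

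Part 1 is immediate. Part 2 holds because absolute periods are local coordinates on $\mathcal H(2g-2)$. In part 3, every smaller orbit closure has dimension two, so it consists of Veech surfaces.

### What is not covered

I do not settle exceptional surfaces of rank at least three. The exceptional class includes all surfaces with an affine pseudo-Anosov map and all unfoldings of rational triangles [CS].

Theorem A also says nothing in rank one. In genus two, it therefore recovers [CM] apart from the eigenforms in $\mathcal H(1,1)$ [Mc2]. The following simple example shows that non-Veech surfaces of rank one need not be rich, already in genus three.

**Example.** Let $X\in\mathcal H(1,1,1,1)$ be a connected $\mathbb Z/4$-cover of $\mathbb R^2/\mathbb Z^2$ with local monodromy $2$ at the origin and at one non-torsion point. It is not Veech [GJ], and its rational directions are periodic. If $J$ generates the deck group, then $X/J^2$ is a torus.

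Fix an irrational direction and a bounded invariant function $F$ with $F\circ J=i^kF$. For even $k$, $F$ descends to that torus and is constant. For odd $k$, $F^2$ descends and changes sign under $J$, so $F=0$. Thus area is ergodic. The deck average of any invariant probability measure is normalized area, so the direction is uniquely ergodic.

### Method

As in [MS, CM], we repeatedly replace a badly distributed direction by nearby badly distributed ones. Cheung and Masur use splittings into tori and Ratner's theorem. We use Theorem 3.1, which says that the horocycle flow can make all minimal components disappear. The arithmetic hypotheses then allow the process to continue.

## 2. Preliminaries

### 2.1 Bordered surfaces

A *bordered surface* $T$ is obtained from finitely many Euclidean triangles by gluing pairs of sides by translations, with all unglued sides horizontal. It may be closed, disconnected or empty. Its vertices are marked points. Write $N(T)$ for the number of triangles, and put $u_s(x,y)=(x+sy,y)$.

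Cylinders are open, maximal and free of marked points. We write $(x(F),y(F))$ for the holonomy of the core of a cylinder $F$. The *width* of $F$ is the minimum of its circumference and height. Define:

- $w(T)$, the largest width of a horizontal cylinder, or $0$ if there is none;
- $\mathrm{sys}(T)$, the length of the shortest saddle connection;
- $\mathrm{rad}(T)$, the supremum of the radii of embedded flat discs avoiding the marked points and the boundary.

Note that $w(u_sT)=w(T)$. We call $T$ *periodic* if its horizontal cylinders have full area.

A family of disjoint cylinders has at most $N(T)$ members. If distinct cylinders $F,F'$ meet, a closed geodesic of $F'$ crosses $F$, so
$$|\mathrm{hol}\,F\times\mathrm{hol}\,F'|\ge \operatorname{area}F. \tag{2.1}$$

**Lemma 2.1.** *If $T$ is not periodic, it contains non-horizontal cylinders $E_i$, disjoint from the horizontal cylinders, with areas bounded below and $y(E_i)\to0$.*

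*Proof.* Close up a non-periodic component by attaching a horizontal cylinder along its boundary, if it has any. By Smillie–Weiss [SW1], the horocycle orbit closure of a closed surface contains a periodic surface. By area, this limit has a horizontal cylinder besides the limits of the original ones. Pull it back. A cylinder with sufficiently small $|y|$ cannot cross any horizontal cylinder. ∎

Consequently,
$$T\neq\emptyset,\ \ w(T)<\eta\quad\Longrightarrow\quad \mathrm{sys}(u_sT)<\eta\ \text{ for some }s. \tag{2.2}$$
Indeed, either a horizontal cylinder has circumference less than $\eta$, or some saddle connection has $0<|y|<\eta$ and can be sheared to be vertical.

### 2.2 Limits

For closed surfaces of bounded area and complexity we use the convergence of Mirzakhani–Wright [MW, §2], allowing an empty limit. One takes a Deligne–Mumford limit, discards the components on which the limit form vanishes, and separates and marks the nodes.

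If $T_j\to R$, larger and larger compact subsets of $R$, minus its marked points, embed in $T_j$, and the pulled-back forms converge. The injectivity radius outside the images tends to zero.

The double of a bordered surface is a closed translation surface with a reflection. Along a subsequence the doubles and their reflections converge, and the limit is the double of a bordered surface. Thus every sequence with area at most $1$ and $N(T_j)\le N$ has a convergent subsequence $T_j\to R$. It has the following properties.

- **(L1)** $N(R)\le N$. If equality holds, any triangulation of $R$ persists on $T_j$ with converging edge vectors. In particular, $\mathrm{sys}(T_j)$ is then bounded below.
- **(L2)** $\mathrm{rad}(R)\ge\limsup\mathrm{rad}(T_j)$ and $\mathrm{sys}(R)\ge\limsup\mathrm{sys}(T_j)$.
- **(L3)** Each cylinder of $R$ is a limit of cylinders of $T_j$. Cylinders of $T_j$ whose areas and holonomies have nonzero limits subconverge to a cylinder of $R$. Areas of intersections of convergent cylinders converge.
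- **(L4)** $u_sT_j\to u_sR$ for each $s$.

For (L1), $N(T)$ is minus the Euler characteristic of the punctured double, so it drops if a component is discarded. If none is discarded there are no nodes. Indeed, the limit form has no poles, so each node would reduce its number of zeros by two, whereas all the original zeros survive.

For the systole in (L2), each marked point of $R$ is a flat-metric limit of marked points. Otherwise, nearby points would lie deep inside cylinders of small circumference, contrary to the local convergence. A saddle connection of $R$ therefore gives a path between marked points of $T_j$ with nearly the same length and nonzero holonomy. Its geodesic representative contains a saddle connection.

The other assertions follow directly from the embeddings.

### 2.3 Orbit closures

We use the following results, passing to a finite cover of the stratum where necessary.

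- An orbit closure $\mathcal M$ is an immersed submanifold defined locally by real linear equations in period coordinates. Every closed invariant set is a finite union of orbit closures [EM, EMM].
- Let $T\mathcal M\subset H^1(X,\Sigma;\mathbb R)$ be the real tangent space, and let $\mathrm{pr}$ be the projection to absolute cohomology. Then $\mathrm{pr}(T\mathcal M)$ is symplectic, and half its dimension is the *rank*. The monodromy of $\mathcal M$ on $H_1(X;\mathbb R)$ is semisimple [AEM].
- Two cylinders are in the same *class* if their cores define proportional functionals on $T\mathcal M$. Shearing all cylinders of one class stays in $\mathcal M$. In rank greater than one, almost every surface of $\mathcal M$ has a cylinder in a non-periodic direction [Wr].
- Let $g_t=\mathrm{diag}(e^t,e^{-t})$, and let $r_v$ rotate $v$ to the vertical. For every area-one $X$ and almost every $v$, the ray $g_tr_vX$ equidistributes in the area-one part of the orbit closure of $X$ [CE].

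Suppose horizontal cylinders $C_1,\dots,C_n$ have circumferences $c_i$, heights $h_i$ and moduli $m_i=h_i/c_i$. Twisting $C_i$ by $\theta_ic_i$ gives a family of surfaces indexed by $\theta\in\mathbb R^n/\mathbb Z^n$. Shearing all the $C_i$ moves $\theta$ along the vector $(m_i)$.

The closure of that line is the subtorus tangent to the smallest rational subspace $\mathfrak m\ni(m_i)$. The space $\mathfrak m$ contains vectors of positive integers.

### 2.4 Equidistribution

Let $X$ be closed and connected, of area one. For a cylinder $D$, let $\bar f(D)$ be the mean of a function $f$ on $D$, and put
$$P(D,B)=\operatorname{area}(D\cap B)/\operatorname{area}D .$$

Suppose $C$ is a horizontal cylinder and $D_k$ are non-horizontal cylinders with slopes tending to $0$. Each crossing of $C$ by $D_k$ winds around $C$ more and more often. Hence, for continuous $f$,
$$\frac1{\operatorname{area}D_k}\int_{D_k\cap C}f=P(D_k,C)\,\bar f(C)+o(1). \tag{2.3}$$

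Call a direction *regular* if it has no saddle connection and is uniquely ergodic. Almost every direction is regular [KMS], and cylinder directions are dense [M].

If the directions of closed geodesics $\gamma_k$ tend to a regular direction $v$, their normalized length measures tend to area. Indeed, any weak limit gives no mass to the cone points and is invariant. In particular,
$$[\gamma_k]/|\gamma_k|\to\ell_v\in H_1(X;\mathbb R). \tag{2.4}$$
Here $\ell_v$ is the asymptotic cycle of area. It is linear in $v$ and, up to a fixed sign, Poincaré dual to $v\times\mathrm{hol}$.

**Lemma 2.2.** *Suppose an open arc $I$ contains a nonempty set $S$ without isolated points whose closure contains no regular direction. Then $I$ contains a Cantor set of minimal, non-uniquely ergodic directions.*

*Proof.* The closure $\bar S$ is perfect. Remove the countably many saddle connection directions from $\bar S\cap I$. What remains contains a Cantor set, and directions without saddle connections are minimal. ∎

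## 3. Erasing minimal components

**Theorem 3.1.** *For every $N$ and $\varepsilon>0$ there is $\eta(N,\varepsilon)>0$ with the following property. If $T$ is a nonempty bordered surface with area at most $1$, $N(T)\le N$ and $w(T)<\eta(N,\varepsilon)$, then for some $s$,*
$$\mathrm{sys}(u_sT)<\varepsilon\quad\text{and}\quad\mathrm{rad}(u_sT)<\varepsilon .$$

We first prove a lemma about shearing only part of a surface.

**Lemma 3.2.** *Given $N$ and $a,L>0$, there is $\rho>0$ with the following property. Let $R$ be periodic with $N(R)\le N$ and horizontal cylinders $C_i$, and let $b_i\ge0$. Obtain $R_\phi$ by applying $u_{\phi b_i}$ to each $C_i$. Then there is a $\phi$ for which every cylinder of $R_\phi$ with*
$$\operatorname{area}\ge a,\qquad |x|\le L,\qquad 0<|y|\le\rho$$
*is disjoint from all $C_i$ with $b_i>0$.*

*Proof.* Put $L'=2NL$ and $\rho=a/(5(L+L'))$. Identify the surfaces $R_\phi$ by the shearing homeomorphisms.

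Suppose $F\subset R_{\phi_0}$ violates the conclusion. Let it have area $A$ and holonomy $(x,y)$ with $y>0$, and let it cross $C_i$ exactly $n_i$ times. On $R_\phi$ its homotopy class has holonomy $(x+\Delta,y)$, where
$$\Delta=(\phi-\phi_0)b,\qquad b=\sum n_ih_ib_i .$$
The number $b$ has a positive lower bound independent of $F$.

Develop $F$ onto a strip of horizontal width $A/y$. The homeomorphism to $R_\phi$ has the form $(p,q)\mapsto(p+\psi(q),q)$, with $\psi$ monotone and $\psi(q+y)=\psi(q)+\Delta$. The function $\psi(q)-q\Delta/y$ has oscillation at most $|\Delta|$. So the image of $F$ contains a straight cylinder of area at least $A-y|\Delta|$.

Hence, on the interval $J_F=\{\phi:|\Delta|\le L'\}$, the class of $F$ is represented by a cylinder with area at least $a/2$ and $|x|\le L+L'$. By (2.1), distinct such cylinders are disjoint. Choose one interval $J_F$ for each violating homotopy class. Then each $\phi$ lies in at most $N$ of these intervals, and their lengths are uniformly bounded.

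The class of $F$ can violate the conclusion only when $|x+\Delta|\le L$. This defines a subinterval of $J_F$ of relative length $L/L'$. The violating parameters therefore have upper density at most $NL/L'=1/2$. ∎

**Proof of Theorem 3.1.** We induct on $N$, for all $\varepsilon$ at once. The case $N=0$ is vacuous.

Call $T$ *bad* if, for every $s$, $\mathrm{sys}(u_sT)<\varepsilon$ implies $\mathrm{rad}(u_sT)\ge\varepsilon$. Shears of bad surfaces are bad. Limits of bad surfaces are bad by (L2) and (L4).

Suppose there are nonempty bad surfaces $T_k$ with $N(T_k)\le N$ and $w(T_k)\to0$. Put $\delta=\eta(N-1,\varepsilon)$. By induction, a nonempty bad surface with fewer than $N$ triangles has $w\ge\delta$. This gives:

> **(∗)** Let $S_j$ be bad, with $N(S_j)\le N$ and $\mathrm{sys}(S_j)\to0$. Along a subsequence, $S_j$ has cylinders converging to a horizontal cylinder of width at least $\delta$.

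Indeed, a limit of the $S_j$ is bad, is nonempty by (L2), and has fewer than $N$ triangles by (L1).

Fix $t>1/\delta$. In Steps 1–3, a *sequence* means $S_j=u_{s_j}T_{k_j}$ with $k_j\to\infty$.

**Step 1. Some sequence converges to a nonempty periodic surface whose horizontal circumferences all exceed $t$.**

A *trace* is a sequence of non-horizontal cylinders $F_j\subset S_j$ whose areas have a positive limit and whose holonomies tend to some $(x,0)$. Its *length* is $|x|$, which may be zero. Traces are *distinct* if they differ for all large $j$. By (2.1), there are at most $N$ pairwise distinct traces.

Let $\mathcal F$ be a family of distinct traces. Put $Y_j=\max_{F\in\mathcal F}|y(F_j)|$, with $Y_j=0$ if $\mathcal F$ is empty. A *new trace* is a trace of a subsequence that is distinct from all members of $\mathcal F$. Call $\mathcal F$ *admissible* if

- all its members have length greater than $t$, and
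- no new trace $G$ satisfies $y(G_j)=O(Y_j)$.

The empty family is admissible. Admissibility survives passing to a subsequence. It also survives applying $u_{r_j}$ with $r_jY_j\to0$, since this does not affect the limits of cylinders with $y=O(Y_j)$.

Choose a sequence and an admissible family of the largest possible cardinality. We claim that any such choice has no new trace.

Suppose otherwise. Pass to a subsequence carrying a largest possible collection $\mathcal G$ of distinct new traces, along which the ratios of their $y$-coordinates converge in $[-\infty,\infty]$. Let $G\in\mathcal G$ have the smallest $|y|$. Admissibility gives $Y_j/y(G_j)\to0$. Let $\mathcal G'\subset\mathcal G$ consist of the traces whose $y$-coordinate is comparable to $y(G_j)$.

Apply $u_{\lambda/y(G_j)}$, with $\lambda$ a large constant. The lengths in $\mathcal F$ are unchanged, and those in $\mathcal G'$ now exceed $t$. Any further trace with $y=O(y(G_j))$ had bounded holonomy before the shear, and would contradict the maximality of $\mathcal G$. So $\mathcal F\cup\mathcal G'$ is admissible. This contradiction proves the claim.

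By (2.2) and (∗), some sequence has a trace; the cylinders from (∗) are non-horizontal because $w(T_k)\to0$. The claim therefore shows that the maximal $\mathcal F$ is nonempty.

Pass to a limit $S_j\to R$. The horizontal cylinders of $R$ are exactly the limits of $\mathcal F$, since any other would give a new trace.

Suppose $R$ is not periodic. Take the cylinders $E_i$ of Lemma 2.1, and let $u_{r_i}$ make $E_i$ vertical. Choose $j(i)$ so large that $r_iY_{j(i)}\to0$ and that $u_{r_i}E_i$ is approximated with error tending to zero on $u_{r_i}S_{j(i)}$. This is again a maximal choice, and it has a new trace of length zero. So $R$ is periodic.

**Step 2. The cylinders do not all have the same asymptotic slope.**

Let $C_1,\dots,C_n$ be the horizontal cylinders of $R$. Their heights are less than $1/t<\delta$. Since $R$ is bad and nonempty, $N(R)=N$.

By (L1), the horizontal saddle connections of $R$ persist on $S_j$. Let $\alpha_j$ be the largest absolute value of their slopes. Then $\alpha_j>0$ and $\alpha_j\to0$. Along a subsequence, the slope of $C_i$ on $S_j$ is $(a_i+o(1))\alpha_j$.

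Suppose all $a_i$ equal a number $a$.

- If $a\ne0$, apply $u_{-1/(a\alpha_j)}$. The circumferences of all the $C_i$ then tend to zero.
- If $a=0$, shear a saddle connection of slope $\pm\alpha_j$ to be vertical. Its length tends to zero, and the limiting holonomies of the $C_i$ are unchanged.

In both cases (∗) supplies a cylinder of limiting width at least $\delta$. It differs from the $C_i$, so by (2.1) it is disjoint from them. This is impossible, since the $C_i$ cover all but $o(1)$ of the area. Hence the $a_i$ are not all equal.

**Step 3. Different slopes give independent twisting.**

Let $R(\theta)$, for $\theta\in\mathbb R^n/\mathbb Z^n$, be the surfaces with the same cylinders and gluing pattern as $R$. Here $\theta_ic_i$ is the horizontal holonomy of a chosen saddle connection across $C_i$.

On $S_j$, let that saddle connection have holonomy $(p,q)$, and let the core of $C_i$ have holonomy $(x,y)$. Put
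$$\theta^j_i(r)=\frac{p+rq}{x+ry},\qquad 0\le r\le\alpha_j^{-2/3}.$$
In this range $r\alpha_j\to0$. So the nearly horizontal saddle connections on $u_rS_j$ converge uniformly to those of $R$. The cross vector is
$$\theta_i^j(r)\,(x+ry,\,y)+\Big(0,\frac{qx-py}{x+ry}\Big),$$
and its last term tends to $(0,h_i)$. Subtracting an integer multiple of the core vector shows that $u_{r_j}S_j\to R(\theta)$ whenever $\theta^j(r_j)\to\theta$ modulo $\mathbb Z^n$.

Let $\nu$ be a weak limit of the images under $\theta^j$ of normalized Lebesgue measure. Then $R(\theta)$ is bad for each $\theta\in\operatorname{supp}\nu$. Uniformly in $r$,
$$(\theta_i^j)''(r)=-\frac{2y(qx-py)}{(x+ry)^3}=-2\alpha_j\,(m_ia_i+o(1)).$$
If $k\in\mathbb Z^n$ and $\sum k_im_ia_i\ne0$, van der Corput's second derivative estimate gives
$$\int_0^{\alpha_j^{-2/3}} \exp\big(2\pi\sqrt{-1}\;k\cdot\theta^j(r)\big)\,dr=O(\alpha_j^{-1/2}),$$
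so $\hat\nu(k)=0$. Hence $\nu$ is invariant under translation along the vector $(m_ia_i)$.

Replace $R$ by $R(\theta)$ for some $\theta\in\operatorname{supp}\nu$. Then, for all $s$ and $\phi$, applying $u_{s+\phi a_i}$ to each $C_i$ produces a bad surface.

**Step 4. The contradiction.**

Given $\varepsilon'>0$, carry out Steps 1–3 with $1/t<\min(\varepsilon',\delta,\eta(N-1,\varepsilon'))$. Put $b_i=a_i-\min_l a_l$. The cylinders with $b_i=0$ form a nonempty bordered surface $T'$ with $N(T')<N$ and $w(T')<1/t$.

By induction, after shearing all of $R$ we have $\mathrm{sys}(T')<\varepsilon'$ and $\mathrm{rad}(T')<\varepsilon'$. Now apply Lemma 3.2 with $a=\delta^2/2$ and $L=2/\delta$. The resulting surface $R_\phi$ is bad and contains $T'$ unchanged. The constant $\rho$ does not depend on $\varepsilon'$.

Let $\varepsilon'\to0$ and apply (∗) to these surfaces. We obtain cylinders of width at least $\delta-o(1)$. Eventually they have area at least $a$, $|x|\le L$ and $|y|\le\rho$. They are not horizontal, since all horizontal heights are less than $\varepsilon'$. By Lemma 3.2 they lie in $T'$. This contradicts $\mathrm{rad}(T')<\varepsilon'$. ∎

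**Corollary 3.3.** *Let $Y_k$ be closed area-one surfaces in one stratum. Let $B_k$ be a nonempty collection of horizontal cylinders whose circumferences and heights converge to positive limits. Suppose the widths of all other horizontal cylinders tend to zero.*

*Then, for suitable $s_k$ and along a subsequence, $u_{s_k}Y_k$ converges to a closed surface $R$ in which the limits of $B_k$ have full area. In particular, along this subsequence there are non-horizontal cylinders $D_k\subset Y_k$ with $P(D_k,B_k)\to1$.*

*Proof.* Let $T_k$ be the bordered surface complementary to $B_k$. Theorem 3.1 gives $s_k$ with $\mathrm{rad}(u_{s_k}T_k)\to0$. Pass to a limit $R$ of $u_{s_k}Y_k$. A disc in $R$ outside the closures of the limiting cylinders would give discs of definite radius in $u_{s_k}T_k$, so there is no such disc. For the last assertion, pull back any non-horizontal cylinder of $R$. ∎

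The corollary applies to a constant sequence $Y_k=Y$, with $B_k$ the set of all horizontal cylinders. If $Y$ is not periodic, then $R$ has smaller area than $Y$, so $|s_k|\to\infty$. Every non-horizontal cylinder of $R$ then pulls back to cylinders on $Y$ whose slopes are nonzero and tend to $0$.

## 4. The span of the core curves

**Lemma 4.1.** *On a closed connected surface $X$, the span $V\subset H_1(X;\mathbb R)$ of the cores of all cylinders is symplectic.*

*Proof.* We may forget marked regular points. Let $\mathcal M$ be the orbit closure of $X$.

Cylinders persist under small deformations. So the set $\mathcal O\subset\mathcal M$ where $\dim V$ is maximal is open, and $V$ is locally constant on it. This set is invariant, so it contains $X$. Its complement is a finite union of smaller orbit closures, of real codimension at least two. Every loop can therefore be pushed into $\mathcal O$, and $V$ is monodromy invariant. By semisimplicity, its symplectic orthogonal $V^\perp$ has an invariant complement $V'$.

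Let $\gamma_1,\dots,\gamma_n$ be the cores of one class of cylinders. The subtorus obtained by shearing this class lies in $\mathcal M$. Hence the monodromy contains $\mathrm{id}+\Psi$, where
$$\Psi(\beta)=\sum\mu_i(\gamma_i\cdot\beta)\gamma_i$$
for some positive integers $\mu_i$.

A class $\beta$ orthogonal to the image of $\Psi$ satisfies $\sum\mu_i(\gamma_i\cdot\beta)^2=0$. So this image is the span of the $\gamma_i$. The map $\Psi$ kills $V^\perp$ and preserves $V'$, so its image lies in $V'$. Thus $V\subset V'$, and $V\cap V^\perp=0$. ∎

## 5. Proof of Theorem A(1)

For a field automorphism $\tau$ of $\mathbb C$, apply $\tau$ to both coordinates of the holonomy of each integral class. This extends to an $\mathbb R$-linear map
$$\zeta_\tau:H_1(X;\mathbb R)\to\mathbb C^2 .$$
Its value on $\ell_v$ is a version of McMullen's Galois flux [Mc1]. Theorem A(1) follows from the next two propositions.

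**Proposition 5.1.** *If an open arc $I$ contains a cylinder direction with nonzero SAF invariant, it contains a Cantor set of minimal, non-uniquely ergodic directions.*

*Proof.* Normalize the area to one, and rotate so that the given direction is $e_1$. The tensor
$$\sum_j \big(y(a_j)\otimes y(b_j)-y(b_j)\otimes y(a_j)\big)$$
is nonzero. Write it as $\sum z_i\otimes z_i'$ with the $z_i$ linearly independent over $\mathbb Q$.

The complex span of the vectors $(\tau z_i)_i$ is invariant under $\mathrm{Aut}(\mathbb C)$, hence defined over $\mathbb Q$. By independence it is the whole space. We can therefore fix $\tau$ with $\sum\tau(z_i)z_i'\ne0$. Put $\zeta=\zeta_\tau$. Up to sign, this sum is the second coordinate of $\zeta(\ell_{e_1})$.

A core with holonomy $cv$, where $v$ is a unit vector, has $\zeta$-value $\tau(c)\tau(v)$. For cylinder directions define
$$\Delta(v)=\operatorname{dist}\big(\zeta(\ell_v),\ \mathbb C\,\tau(v)\big).$$
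Then $\Delta(e_1)>0$. Let $S$ be the set of cylinder directions $v\in I$ with $\Delta(v)>\Delta(e_1)/2$.

By (2.4), $\Delta$ tends to zero along cylinder directions converging to a regular direction. So $\bar S$ contains no regular direction. By Lemma 2.2, it remains to show that no $v\in S$ is isolated.

The direction $v$ is not periodic, since otherwise $\ell_v$ would be a combination of its cores and $\Delta(v)$ would vanish. Regard $v$ as horizontal, keeping the map $\zeta$ unchanged, and apply Corollary 3.3. Let $R_0$ be a component of the limit, with horizontal cylinders $C_i$ and cores $\gamma_i$. Consider
$$Z=\sum m_i\tau(c_i)\gamma_i\in H_1(R_0;\mathbb C).$$
The complex-linear functional given on integral classes by $\beta\mapsto\overline{\tau(x(\beta))}$ takes the value $\sum m_i|\tau(c_i)|^2>0$ on $Z$. So $Z\ne0$.

By Lemma 4.1, some cylinder $D\subset R_0$ has nonzero intersection with $Z$. It is not horizontal, so it crosses each $C_i$ some number $n_i\ge0$ of times, always with the same sign. Therefore
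$$\kappa:=\sum_iP(D,C_i)\frac{\tau(c_i)}{c_i}=\frac1{|y(D)|}\sum_in_im_i\tau(c_i)\ne0 .$$

Pull $D$ back to cylinders on $X$, with cores $\beta_k$ and directions $v_k\to v$, $v_k\ne v$. Apply (2.3) to closed forms vanishing near the cone points. Since $\sum_iP(D,C_i)=1$, we get
$$\zeta(\beta_k)/|\beta_k|\to\kappa\,\tau(v)\ne0 .$$
Thus the lines $\mathbb C\tau(v_k)$ converge to $\mathbb C\tau(v)$. Hence $\Delta(v_k)\to\Delta(v)$, and $v_k\in S$ for large $k$. ∎

**Proposition 5.2.** *If all cylinder directions in an open arc $I$ have zero SAF invariant, then $X$ is exceptional.*

*Proof.* We use [CS, Theorem 1.1]. If SAF vanishes in three directions, normalized to have slopes $0,1,\infty$, then it vanishes exactly at the slopes in $K\cup\{\infty\}$, for a number field $K$ of degree at most $g$. Normalize in this way, with area one.

Fix $\tau\in\mathrm{Aut}(\mathbb C/K)$ and put $\zeta=\zeta_\tau$. Every core $\gamma$ with direction in $I$ has slope in $K\cup\{\infty\}$. So $\zeta(\gamma)=\chi(\gamma)\,\mathrm{hol}\,\gamma$ for a scalar $\chi(\gamma)$.

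By (2.4), each regular $v\in I$ is an eigenvector of the linear map $v\mapsto\zeta(\ell_v)$. This map is therefore a scalar $\chi_0$. Moreover, $\chi(\gamma_k)\to\chi_0$ whenever the directions of the $\gamma_k$ tend to a regular direction in $I$. We show that $\zeta'=\zeta-\chi_0\,\mathrm{hol}$ is zero.

For almost every $v\in I$, the direction $v$ is regular and $g_{t_k}r_vX\to X$ for some $t_k\to\infty$. Identifying these nearby surfaces with $X$ gives integral symplectic automorphisms $\Phi_k$ of $H_1(X;\mathbb R)$. Curves of bounded length on $g_{t_k}r_vX$ have length $O(e^{t_k})$ on $X$. Since $\Phi_k$ is symplectic, this gives $\|\Phi_k^{\pm1}\|=O(e^{t_k})$.

Choose a basis $\gamma^1,\dots,\gamma^d$ of $V$ consisting of cores. For large $k$ each $\Phi_k\gamma^l$ is a core, so $\Phi_kV=V$. Also $v\times\mathrm{hol}(\Phi_k\gamma^l)=O(e^{-t_k})$, so the directions of these cores tend to $\pm v$. Therefore
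$$v\times\zeta'(\Phi_k\gamma^l)=\big(\chi(\Phi_k\gamma^l)-\chi_0\big)\;v\times\mathrm{hol}(\Phi_k\gamma^l)=o(e^{-t_k}).$$
A fixed element of $V$ has coefficients $O(e^{t_k})$ in the basis $(\Phi_k\gamma^l)_l$. So $v\times\zeta'$ vanishes on $V$. Using two nonparallel choices of $v$, we conclude that $\zeta'$ vanishes on $V$.

By (2.4) and linearity, $V$ contains every $\ell_v$. So $\mathrm{hol}$ vanishes on $V^\perp$. Since $V^\perp$ is a rational subspace, $\zeta$ vanishes there too. Lemma 4.1 now gives $\zeta=\chi_0\,\mathrm{hol}$ on all of $H_1$.

The ratio of any two nonzero coordinates of absolute periods is thus fixed by all of $\mathrm{Aut}(\mathbb C/K)$, so it lies in $K$. After a homothety, all absolute periods lie in $K^2$. ∎

## 6. Proof of Theorem A(2)

### 6.1 An arithmetic bound

For a horizontal core $\gamma_i$, let $\gamma_i^*$ be the cohomology class counting signed upward crossings of $\gamma_i$.

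Call the horizontal direction *homologically parabolic* if it is periodic and there are positive integers $\mu_i$ and a real number $\lambda$ with
$$\sum\mu_ic_i\gamma_i^*=\lambda\,[dy]\quad\text{in }H^1(X;\mathbb R). \tag{6.1}$$
The definition extends to all directions by linear changes of coordinates. Pairing (6.1) with $[dx]$ gives
$$\lambda\operatorname{area}X=\sum\mu_ic_i^2. \tag{6.2}$$

The next lemma holds in any rank. The idea of bounding all Galois conjugates comes from Gottlieb Fenves [GF], who applies it to cylinder areas in parabolic directions.

**Lemma 6.1.** *For each $X$, only finitely many ratios $c_i/c_j$ of circumferences occur within homologically parabolic directions.*

*Proof.* We may assume there are two such directions, and take them to be horizontal and vertical. We begin with Thurston's argument, as in [HL].

Let the two directions have data $(c_i,\mu_i,\lambda_1)$ and $(d_j,\nu_j,\lambda_2)$, and let $E$ be the intersection matrix of their cores. Write $D_\mu,D_\nu$ for the corresponding diagonal matrices. Evaluating (6.1) and its vertical analogue on cores gives
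$$\lambda_1d=E^{\mathsf T}D_\mu c,\qquad\lambda_2c=ED_\nu d .$$
So $c$ is a positive eigenvector of the irreducible nonnegative integer matrix $ED_\nu E^{\mathsf T}D_\mu$, which is conjugate to a symmetric matrix. Its eigenvalue $\lambda_1\lambda_2$ is simple and generates a totally real field $K$.

Scale the axes so that $c_1=\lambda_1=1$. Then $c$, $d$ and $\lambda_2$ are defined over $K$. By (6.1) in both directions, all absolute periods lie in $K^2$. The area $A$ lies in $K$, and all cross products of absolute periods lie in one finitely generated subgroup $\Lambda\subset K$.

Now take any homologically parabolic direction, with $n$ cylinders, and make it horizontal by an element of $SL_2(K)$. Then $c_i,\lambda\in K$. For each embedding $\tau:K\to\mathbb R$, (6.2) gives
$$Q_\tau:=\sum\mu_i\tau(c_i)^2=\tau(\lambda)\tau(A).$$

Form the graph whose edges are the cylinders, oriented upward, and whose vertices are the components of their complement. The vector $(c_i)$ is a flow, meaning that it is balanced at each vertex. Hence so is $(\tau(c_i))$. Each simple cycle $z$, with $z_i\in\{0,\pm1\}$, lifts to a closed curve $\beta$ satisfying
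$$\lambda\,y(\beta)=\sum\mu_ic_iz_i .$$

Among the simple cycles for which this sum is nonzero, choose one minimizing $\mu_*=\max\{\mu_i:z_i\ne0\}$. By Cauchy–Schwarz,
$$|\tau(\lambda\,y(\beta))|\le\sqrt{n\mu_*Q_\tau}.$$

Orient the edges by the signs of the $\tau(c_i)$, and decompose this flow into directed simple cycles with positive weights. On each such cycle the conjugate of the above sum is positive, so the sum itself is nonzero. Each such cycle therefore contains an edge with $\mu_l\ge\mu_*$. Hence, for every $i$,
$$|\tau(c_i)|\le\sum_{\mu_l\ge\mu_*}|\tau(c_l)|\le\sqrt{nQ_\tau/\mu_*}.$$

Multiplying the two estimates gives $|\tau(c_i\,y(\beta))|\le n|\tau(A)|$ for all $i$ and $\tau$. The numbers $c_i\,y(\beta)=\mathrm{hol}\,\gamma_i\times\mathrm{hol}\,\beta$ are nonzero elements of $\Lambda$, and $n\le N(X)$. So they lie in a fixed finite set, and so do their ratios. ∎

### 6.2 Cylinders in rank two

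From now on $X$ has area one and its orbit closure $\mathcal M$ has rank two.

Let $B$ be a union of classes of horizontal cylinders on a surface in $\mathcal M$. Then
$$\sigma_B=\sum_{C_i\in B}h_i\gamma_i^*\in T\mathcal M,$$
and $P(D,B)=\sigma_B(D)/y(D)$ for every non-horizontal cylinder $D$. We use three facts, of which the first two appear in [NW] and [MW].

**(a)** *Non-horizontal cylinders in the same class have the same proportion in $B$.* This holds because $\sigma_B$ and $[dy]$ both lie in $T\mathcal M$.

**(b)** *For a single class $B$, the vector $\mathrm{pr}(\sigma_B)$ is a nonzero multiple of the symplectic dual, in $\mathrm{pr}(T\mathcal M)$, of any core of $B$.* Indeed, its pairing with $\xi\in T\mathcal M$ is $\pm\sum h_i\xi(\gamma_i)$, and the $\gamma_i$ are positively proportional on $T\mathcal M$.

**(c)** *A non-periodic direction contains at most one class.* By (b), two classes would span a Lagrangian plane in $\mathrm{pr}(T\mathcal M)$. The class $[dy]$ is orthogonal to this plane, so it would lie in it. It would then vanish on the cylinders of Lemma 2.1, which is false.

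### 6.3 Good directions

Given a continuous $f:X\to[0,1]$ and a number $c>\int f$, call a direction **good** if

1. it is not homologically parabolic, and
2. it contains a nonempty union $B$ of classes of cylinders for which some transverse cylinder $D$ satisfies
$$P(D,B)\cdot\min_{C\in B}\bar f(C)>c .$$

A good direction contains a closed geodesic along which $f$ has mean greater than $c$. So no limit of good directions is regular. By Lemma 2.2, the next two lemmas prove Theorem A(2).

**Lemma 6.2.** *Every open arc $I$ contains a good direction for some $f$ and $c$.*

*Proof.* Choose a smooth point $Y\in\mathcal M$ of area one that has a horizontal cylinder but is not periodic. By (c), its horizontal cylinders form one class $B_0$. Choose a cylinder $E$ disjoint from $B_0$. By Corollary 3.3, there is a non-horizontal cylinder $D$ with
$$P(D,B_0)>1-\operatorname{area}E .$$

Choose $v\in I$ and $t_k\to\infty$ with $X_k=g_{t_k}r_vX\to Y$. All these cylinders persist on $X_k$. Those of $B_0$ remain parallel, and their direction on $X$ tends to $\pm v$. Let $B$ be their full class on $X_k$. By (b), $\sigma_B$ vanishes on the core of $E$, so $B$ is disjoint from $E$. Thus $P(D,B)>\operatorname{area}B$ for large $k$.

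For large $k$ the direction of $B$ is not homologically parabolic. Otherwise, by Lemma 6.1, infinitely many $X_k$ would be filled by nearly horizontal cylinders of bounded circumference, and $Y$ would be periodic.

Fix a large $k$. Choose $c$ strictly between $\operatorname{area}B$ and $P(D,B)$, and take $f$ sufficiently close in $L^1$ to the indicator of $B$. ∎

**Lemma 6.3.** *For fixed $f$ and $c$, the set of good directions has no isolated point.*

*Proof.* Let the horizontal direction be good, with data $B$ and $D$. Put $p=P(D,B)$ and $q=\min_{C\in B}\bar f(C)$, so that $pq>c$.

We first find a limit $u_{s_k}X\to R$ with $|s_k|\to\infty$, and a non-horizontal cylinder $D_0\subset R$, such that
$$P(D',B)\ge p\quad\text{for every cylinder }D'\subset R\text{ parallel to }D_0. \tag{6.3}$$
Here $B$ also denotes its limit in $R$.

*Suppose $X$ is not periodic.* By (c), $B$ contains all the horizontal cylinders. Corollary 3.3 gives an $R$ filled by $B$, and any $D_0$ works.

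*Suppose $X$ is periodic.* Let $\mathfrak m$ be the rational subspace of §2.3 for all the horizontal cylinders. For $\mu\in\mathfrak m$, the class $\xi_\mu=\sum\mu_ic_i\gamma_i^*$ lies in $T\mathcal M$. The projections $\mathrm{pr}(\xi_\mu)$ form an isotropic subspace containing $[dy]$.

This subspace is not a line, because $\mathfrak m$ contains a vector of positive integers and the direction is not homologically parabolic. It is therefore Lagrangian in $\mathrm{pr}(T\mathcal M)$. Since $\mathrm{pr}(\sigma_B)$ is orthogonal to it, $\mathrm{pr}(\sigma_B)=\mathrm{pr}(\xi_\mu)$ for some $\mu\in\mathfrak m$.

Let $R$ be $X$ twisted by $t\mu$. It is a limit of surfaces $u_{s_k}X$ with $s_k\to\infty$. An integral class $\beta$ with $y(\beta)\ne0$ has inverse slope on $R$ equal to
$$\frac{x(\beta)}{y(\beta)}+t\,\frac{\sigma_B(\beta)}{y(\beta)} .$$
For all but countably many $t$, classes that are parallel on $R$ thus have the same value of $\sigma_B/y$. Choose such a $t$ small enough that $D$ persists, and take $D_0=D$. This proves (6.3).

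*In both cases,* pull $D_0$ back to cylinders $D_k\subset u_{s_k}X$. Their directions $v_k$ on $X$ are non-horizontal and tend to the horizontal. We show that infinitely many $v_k$ are good.

Consider the cylinders of $u_{s_k}X$ parallel to $D_k$. Along a subsequence, each of them either has width tending to zero, or has circumference and height converging to positive limits. Call the latter cylinders *wide*. They include $D_k$, and they converge to cylinders of $R$ parallel to $D_0$.

Let $B_k$ be the union of the classes of the wide cylinders. By (6.3) and (a), every cylinder of $B_k$ has proportion at least $p-o(1)$ in $B$. Since $f\ge0$, (2.3) gives
$$\min_{C\in B_k}\bar f(C)\ge pq-o(1). \tag{6.4}$$

Rotate $u_{s_k}X$ to make $D_k$ horizontal, and apply Corollary 3.3 to the wide cylinders. Along a further subsequence we get transverse cylinders $D_k'$ with $P(D_k',B_k)\to1$. Together with (6.4), this proves condition 2 for large $k$.

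Finally, suppose infinitely many of these $v_k$ were homologically parabolic. By Lemma 6.1, all circumferences in direction $v_k$ would be comparable to that of $D_k$. The cylinders that are not wide would then have area tending to zero, so $\operatorname{area}B_k\to1$. By (6.4), $\int f\ge pq>c$, a contradiction. So condition 1 also holds for large $k$. ∎

This completes the proof of Theorem A.
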